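\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RxNet}{\mathtt{RxNet}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hE}{\hat E}
\newcommand{\hF}{\hat F}

\title{Open Phosphorylation Cycles and Universal Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the composite of $n$ copies of one open reaction network, the cycle in which a kinase attaches a phosphate to a protein and a phosphatase removes it. This composite is the standard mass-action model of sequential, distributive $n$-site phosphorylation. A single copy always relaxes to a unique steady state. We prove that the composites are dynamically universal. Up to an arbitrarily small $C^1$ perturbation, every smooth flow on a compact manifold is the flow on an attracting invariant manifold of the $n$-site network, for all large $n$ and an open set of parameters. In particular, these networks can have strange attractors and any number of stable limit cycles.

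We also answer two older questions about this family. For every $n\ge3$ the network can have a stable limit cycle born in a Hopf bifurcation, while such bifurcations are known to be impossible for $n\le2$. For every $n$ it can have $2n-1$ steady states, $n$ of them stable, and neither number can be exceeded. All these behaviors survive when the network is made detailed balanced and is driven only through three chemostatted species.
\end{abstract}

\section{Introduction}

The compositional approach to chemistry treats a reaction network as something assembled from open pieces. Pollard \cite{Pollard}, partly in joint work with Baez \cite{BP}, made open reaction networks into the morphisms of a category. He showed that both the rate equation and the steady states of a composite can be computed from those of its parts. One motivation was the study of living systems, which are held away from equilibrium by their surroundings, and one stated hope was to shed light on multiple steady states. This raises a basic question: how complicated can a composite be when its parts are simple? Without driving the answer is now known, since detailed balanced mass-action systems converge to equilibrium \cite{LNWH}, as also follows from the persistence theorem of \cite{OpenAI}. Here we answer the question for the best studied driven network in cell biology.

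Our building block is the `phosphorylation cycle,' or `futile cycle,' in which one enzyme modifies a protein and another undoes the modification. Angeli and Sontag \cite{AS} proved that one such cycle converges globally to a unique steady state. Composing $n$ cycles which share their two enzymes gives the `$n$-site network.' It has long served as a test case for reaction network theory; see the survey of Conradi and Shiu \cite{CS}. Two questions about it have received particular attention.

The first asks how many steady states there can be. Bistability for $n=2$ was found by Markevich, Hoek and Kholodenko \cite{MHK} and proved by Hell and Rendall \cite{HR}. Wang and Sontag \cite{WS} showed that there are at most $2n-1$ steady states and constructed $2\lfloor n/2\rfloor+1$. Thomson and Gunawardena \cite{TG} argued that $\lfloor n/2\rfloor+1$ steady states can be stable, and Feliu, Rendall and Wiuf \cite{FRW} proved this. Flockerzi, Holstein and Conradi \cite{FHC} reached the bound $2n-1$ for $n=3$ and $n=4$. We know of no earlier proof that it is reached for all $n$.

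The second asks whether the network can oscillate. Oscillations occur when the mechanism is changed \cite{CMS,JOU}, but to our knowledge none had been found in the sequential, distributive network for any $n$ \cite{CFM,CS}. Vassena \cite{Vassena} recently proved that for $n=2$ there are no Hopf bifurcations under mass action.

We show that the bound $2n-1$ is always attained, with $n$ stable states, and that oscillation occurs as soon as $n=3$. Our main theorem goes much further. As $n$ grows, the network can imitate \emph{any} smooth dynamical system on an attracting invariant manifold. Theorems of this kind go back to Smale \cite{Smale} for competing species and to Pol\'a\v cik \cite{Polacik} for parabolic equations, and there are schemes for designing a reaction network to fit a given differential equation \cite{SSW}. In those results one may choose a nonlinear function, or the reactions themselves. Here the reactions are fixed in advance. We choose only their number, the rate constants and the three conserved totals.

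Several of our tools are borrowed. The Michaelis--Menten reduction of this network by singular perturbation theory is from \cite{FRW,HR}, and the description of its steady states by one ratio of enzyme concentrations is from \cite{TG,WS}. The idea of encoding a flow in linear filters driven by one signal comes from Takens \cite{Takens}, from observer theory \cite{AP} and from reservoir computing \cite{HHD}. Representing a nonlinear response by iterated integrals is classical; see \cite{BC}.

In Section \ref{sec:cycles} we define the network and state the results. In Section \ref{sec:reduce} we collect the limits through which we pass to simpler equations. Section \ref{sec:osc} works out a first example, the three-site oscillator, and Section \ref{sec:steady} counts steady states. Section \ref{sec:univ}, which does not depend on those two sections, proves the universality theorem. In Section \ref{sec:balance} we restore microscopic reversibility.

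\section{Open phosphorylation cycles}\label{sec:cycles}

A morphism in the category $\RxNet$ of \cite{BP,Pollard} is a reaction network with rates, some of whose species are marked as inputs and some as outputs. Composition identifies the outputs of one network with the inputs of the next and adds the two mass-action vector fields. The proofs below need nothing more about this category.

\begin{defn}
The $i$th \define{phosphorylation cycle} is the open reaction network
\[
S_{i-1}+E \underset{k_i^-}{\overset{k_i^+}{\rightleftharpoons}} C_i \xrightarrow{\;k_i\;} S_i+E,
\qquad
S_i+F \underset{l_i^-}{\overset{l_i^+}{\rightleftharpoons}} D_i \xrightarrow{\;l_i\;} S_{i-1}+F
\]
with positive rate constants, inputs $(S_{i-1},E,F)$ and outputs $(S_i,E,F)$. The \define{$n$-site network} is the composite of the cycles $1,\dots,n$, with no inflows or outflows.
\end{defn}

Here $S_i$ is the substrate carrying $i$ phosphates, $E$ is the kinase and $F$ is the phosphatase. We use the same letter for a species and its concentration. Put $C_{n+1}=D_0=0$ and $J_0=J_{n+1}=0$, and define
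\[
T_i=S_i+C_{i+1}+D_i \quad(0\le i\le n),\qquad J_i=k_iC_i-l_iD_i \quad (1\le i\le n).
\]
The rate equation is equivalent to
\begin{equation}\label{eq:rate}
\dot T_i=J_i-J_{i+1},\qquad
\dot C_i=k_i^+S_{i-1}E-(k_i^-+k_i)C_i,\qquad
\dot D_i=l_i^+S_iF-(l_i^-+l_i)D_i,
\end{equation}
together with the conservation laws
\[
\sum_iT_i=S_\tot,\qquad E+\sum_iC_i=E_\tot,\qquad F+\sum_iD_i=F_\tot .
\]

\begin{defn}
An \define{$n$-site system} is the rate equation for a choice of $6n$ rate constants and three positive totals. We call these $6n+3$ numbers its \define{parameters}. Its state space is the compact convex set of non-negative concentrations with the given totals.
\end{defn}

The state space has dimension $3n$. In the coordinates $T_1,\dots,T_n,C_i,D_i$ the vector field depends smoothly on the parameters. Stability always refers to this state space.

\begin{defn}
Let $\varphi_t$ be the flow of a smooth vector field on an open subset of $\R^d$. A compact invariant $C^2$ submanifold $N$ without boundary is \define{normally attracting}, with \define{rates} $\sigma\ge0$ and $\omega>2\sigma$, if there is a constant $K$ such that
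\begin{itemize}
\item the restriction of $D\varphi_t$ to $TN$ has norm at most $Ke^{\sigma|t|}$ for all $t\in\R$, and
\item the map induced by $D\varphi_t$ on the normal spaces $\R^d/T_xN$ has norm at most $Ke^{-\omega t}$ for all $t\ge0$.
\end{itemize}
\end{defn}

Such a manifold is asymptotically stable, and each nearby solution approaches a solution inside it \cite{HPS}. Linearly stable steady states and periodic orbits are examples.

\begin{defn}
Let $M$ be a compact smooth manifold without boundary and $\NN$ an open set of $C^1$ vector fields on $M$. A vector field $Z$ \define{realizes} $\NN$ if there are a normally attracting manifold $N$ of $Z$ and a $C^2$ diffeomorphism $M\to N$ which pulls $Z$ back to an element of $\NN$.
\end{defn}

We can now state our results.

\begin{thm}[Universality]\label{thm:univ}
Let $\NN$ be any non-empty open set of $C^1$ vector fields on a compact manifold $M$. For all sufficiently large $n$ there is a non-empty open set of parameters for which the $n$-site system realizes $\NN$, on a manifold along which all concentrations are positive.
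\end{thm}

Hyperbolic attractors persist under $C^1$ perturbations, so we immediately get the following.

\begin{cor}
Every hyperbolic attractor of a smooth flow on a compact manifold is topologically equivalent to an attractor of the $n$-site system, for all large $n$ and an open set of parameters. In particular, $n$-site systems can have strange attractors, and they can have any finite number of stable limit cycles.
\end{cor}

\begin{thm}[Oscillation]\label{thm:osc}
For every $n\ge3$ there is a one-parameter family of $n$-site systems with a supercritical Hopf bifurcation, and a non-empty open set of parameters for which the $n$-site system has a linearly stable periodic orbit.
\end{thm}

Together with \cite{AS,Vassena}, this shows that the $n$-site network admits a Hopf bifurcation if and only if $n\ge3$.

\begin{thm}[Multistability]\label{thm:steady}
For every $n\ge2$ there is a non-empty open set of parameters for which the $n$-site system has exactly $2n-1$ steady states. All are hyperbolic, and $n$ of them are stable. No $n$-site system has more than $n$ linearly stable steady states.
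\end{thm}

\section{Reducing the rate equation}\label{sec:reduce}

Each of our constructions starts from a simple equation and returns to \eqref{eq:rate} through a finite sequence of limits. In this section we recall what such limits preserve and describe the ones we use most.

\subsection{Regular and singular limits}

Let $Z$ be a smooth vector field and $Z_\eps$ a family of smooth vector fields, written in coordinates which may depend on $\eps$. We call $Z$ a \define{regular limit} of $Z_\eps$ if $Z_\eps\to Z$ with all derivatives on compact sets as $\eps\to0$. We call $Z$ a \define{singular limit} of $Z_\eps$ if $Z_\eps$ has the form
\[
\dot x=g(x,y,\eps),\qquad \eps\dot y=h(x,y,\eps)
\]
with $g$ and $h$ smooth, and there is a smooth function $y_0(x)$ such that
\begin{itemize}
\item $h(x,y_0(x),0)=0$ and $Z(x)=g(x,y_0(x),0)$, and
\item every eigenvalue of $D_yh(x,y_0(x),0)$ has negative real part.
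\end{itemize}
In this case $x$ is \define{slow} and $y$ is \define{fast}.

\begin{lem}[\textbf{Fenichel; Hirsch, Pugh and Shub}]\label{lem:persist}
Let $Z$ be a regular or singular limit of $Z_\eps$, and let $N$ be a normally attracting manifold of $Z$. For small $\eps>0$, the field $Z_\eps$ has a normally attracting manifold $N_\eps$ with rates arbitrarily close to those of $N$. There are diffeomorphisms $N\to N_\eps$ converging in $C^2$ to the inclusion, or to $x\mapsto(x,y_0(x))$ in the singular case, and the pullbacks of $Z_\eps$ converge to $Z|_N$ in $C^1$. Likewise, a hyperbolic steady state of $Z$ continues to one of $Z_\eps$ with the same number of unstable eigenvalues.
\end{lem}

\begin{proof}
The regular case is the persistence theorem of \cite{Fen71} and \cite[Theorem 4.1]{HPS}. In the singular case, \cite[Theorem 9.1]{Fen79} gives a locally invariant graph $y=y_\eps(x)$ over any compact set. It attracts at a rate of order $1/\eps$, and for any fixed $k$ it converges to $y_0$ in $C^k$. Apply the regular case on this graph.
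\end{proof}

So if $Z$ realizes $\NN$, then so does $Z_\eps$ for small $\eps$. Moreover, the parameters for which an $n$-site system realizes $\NN$ form an open set. When we take several limits in succession, each small parameter is fixed before the next one is chosen.

\subsection{The Michaelis--Menten limit}

When the enzymes are scarce, the substrate obeys the master equation of a Markov process on a path. Its rates depend on the current distribution through two numbers, the free fractions of the two enzymes.

\begin{defn}
A \define{Michaelis--Menten system} with $n$ sites is the following equation on the simplex $S_i>0$, $\sum_{i=0}^nS_i=1$:
\begin{equation}\label{eq:MM}
\dot S_i=J_i-J_{i+1},\quad J_i=\alpha_i\hE S_{i-1}-\beta_i\hF S_i,\quad
\hE=\frac1{1+\sum_{i=0}^{n-1}a_iS_i},\quad \hF=\frac1{1+\sum_{i=1}^{n}b_iS_i}.
\end{equation}
Here $J_0=J_{n+1}=0$, and $\alpha_i,\beta_i,a_i,b_i$ are arbitrary positive constants.
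\end{defn}

\begin{lem}\label{lem:MM}
Every Michaelis--Menten system with $n$ sites is a singular limit of $n$-site systems. It is also a singular limit of Michaelis--Menten systems with $n+1$ sites.
\end{lem}

\begin{proof}
Take $S_\tot=1$ and $E_\tot=F_\tot=\eps$, and put
\[
k_i=\frac{\alpha_i}{\eps a_{i-1}},\quad l_i=\frac{\beta_i}{\eps b_i},\quad k_i^-=l_i^-=\frac1\eps,\quad
k_i^+=a_{i-1}(k_i^-+k_i),\quad l_i^+=b_i(l_i^-+l_i).
\]
Write $C_i=\eps c_i$ and $D_i=\eps d_i$. The $T_i$ are slow, $S_i=T_i+O(\eps)$, and
\[
\eps\dot c_i=\Big(1+\frac{\alpha_i}{a_{i-1}}\Big)\Big(a_{i-1}S_{i-1}\big(1-\textstyle\sum_jc_j\big)-c_i\Big),
\]
with a similar equation for $d_i$. At $\eps=0$ the right side vanishes for $c_i=a_{i-1}S_{i-1}\hE$. Its Jacobian in $c$ is minus the product of a positive diagonal matrix with the positive definite matrix $\mathrm{diag}(1/(a_{i-1}S_{i-1}))+\mathbf 1\mathbf 1^{T}$, so its eigenvalues are negative. The same holds for $d_i=b_iS_i\hF$. Substituting these values into $J_i$ gives \eqref{eq:MM}.

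For the second claim, add a site with $\alpha_{n+1}=1$, $\beta_{n+1}=1/\eps$ and $a_n=b_{n+1}=\eps$, and write $S_{n+1}=\eps y$. Then $\eps\dot y=\hE S_n-\hF y$, and the slow variables $S_0,\dots,S_{n-1},S_n+S_{n+1}$ obey \eqref{eq:MM} in the limit.
\end{proof}

If each form of the substrate is much rarer than the one before, it has no direct effect on its predecessor. It can still affect the whole chain by binding the enzymes tightly.

\begin{defn}
A \define{cascade} is the following equation for $x_1,\dots,x_n>0$, where $x_0=1$:
\begin{equation}\label{eq:cascade}
\dot x_i=\lambda_i(\gamma\hE x_{i-1}-\hF x_i),\qquad
\hE=\frac1{1+\sum_{i=1}^{n-1}a_ix_i},\qquad \hF=\frac1{1+\sum_{i=1}^{n}b_ix_i}.
\end{equation}
Here $\gamma,\lambda_i>0$ and $a_i,b_i\ge0$ are arbitrary.
\end{defn}

\begin{lem}\label{lem:cascade}
Every cascade is a regular limit of Michaelis--Menten systems.
\end{lem}

\begin{proof}
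In \eqref{eq:MM} write $S_i=\eps^ix_i$, and take $\alpha_i=\eps\gamma\lambda_i$ and $\beta_i=\lambda_i$. For the coefficients of $S_i$ in $\hE$ and $\hF$ take $(a_i+\eps)\eps^{-i}$ and $(b_i+\eps)\eps^{-i}$, with $a_0=0$. Then $J_i=\eps^i\lambda_i(\gamma\hE x_{i-1}-\hF x_i)$. Thus $\dot x_i=\eps^{-i}J_i+O(\eps)$ and $x_0=1+O(\eps)$.
\end{proof}

\section{A three-site oscillator}\label{sec:osc}

Our first example rests on a simple mechanism. Suppose $S_1$ binds the kinase tightly. Passing from $S_1$ to $S_3$ takes two encounters with the kinase, so its rate \emph{falls} when $S_1$ is abundant. Exchange with a large pool of $S_0$ supplies a restoring force, and the combination oscillates.

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Let $\rho,\eta,\eps>0$. In the Michaelis--Menten system with three sites write
\[
S_1=\eps x,\qquad S_2=\eps^2y,\qquad S_3=\eps\rho z .
\]
Take $a_1=2/\eps$, set all other $a_i$ and $b_i$ equal to $\eps$, and put
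\[
(\alpha_1,\beta_1)=(3\eps,\,1),\qquad
(\alpha_2,\beta_2)=\Big(\frac{3\rho}{\eta},\,\frac{\rho}{\eta\eps}\Big),\qquad
(\alpha_3,\beta_3)=\Big(\frac{3\rho}{\eps},\,1\Big).
\]
Let $u=3/(1+2x)$. Up to terms of order $\eps$ we have $3\hE=u$, $\hF=S_0=1$, and
\[
\frac{d}{dt}(x+\eps y)=u-x-\rho(uy-z),\qquad \dot z=uy-z,\qquad
\eps\dot y=\frac\rho\eta(ux-y)-\rho(uy-z).
\]
In the singular limit $\eps\to0$ we get $y=(ux+\eta z)/(1+\eta u)$, so that $uy-z=(u^2x-z)/(1+\eta u)$. The regular limit $\eta\to0$ then gives the planar system
\begin{equation}\label{eq:planar}
\dot x=u-x-\rho(u^2x-z),\qquad \dot z=u^2x-z .
\end{equation}
Its only positive steady state is $x=z=1$. Since $\frac d{dt}(x+\rho z)=u-x$, eliminating $z$ gives the Li\'enard equation
\[
\ddot x+f(x)\dot x+g(x)=0,\qquad
f(x)=2+\frac{6}{(1+2x)^2}+\frac{9\rho(1-2x)}{(1+2x)^3},\qquad g(x)=x-\frac3{1+2x}.
\]
We have $g'(1)=5/3$ and $f(1)=(8-\rho)/3$. So a pair of eigenvalues crosses the imaginary axis transversally at $\rho=8$. At that value $f'(1)=-8/9$, $f''(1)=80/9$ and $g''(1)=-8/9$. For a Li\'enard equation, the formula \cite[(3.4.11)]{GH} for the first Lyapunov coefficient reduces to
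\[
-\frac{f''g'-f'g''}{16\,g'}\bigg|_{x=1}=-\frac{71}{135}<0 .
\]
The bifurcation is therefore supercritical, and \eqref{eq:planar} has a linearly stable periodic orbit for $\rho$ slightly above $8$.

By Lemmas \ref{lem:persist} and \ref{lem:MM} this orbit continues to an $n$-site system for every $n\ge3$, and then to an open set of parameters. For the bifurcation itself, treat $\rho$ as one more slow variable. In each limit the planar family survives on attracting invariant surfaces, with a perturbation which is small in $C^k$ for any fixed $k$. Transversal crossing and the sign of the Lyapunov coefficient are preserved by such perturbations.
\end{proof}

\section{Multiple steady states}\label{sec:steady}

To reach $2n-1$ steady states we leave the Michaelis--Menten regime and take as much enzyme as substrate. The steady states will be the roots of a polynomial that we can prescribe freely. We begin with the upper bounds, the first of which is the main estimate of \cite{WS}.

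\begin{thm}[\textbf{Wang and Sontag}]\label{thm:WS}
An $n$-site system has at most $2n-1$ positive steady states.
\end{thm}

The next lemma is a standard degree argument; compare \cite{CFMW}.

\begin{lem}\label{lem:degree}
All steady states of an $n$-site system $Z$ are positive. If they are all nondegenerate, the signs of $\det(-DZ)$ at these states sum to $1$. There are never more than $n$ linearly stable steady states.
\end{lem}

\begin{proof}
The steady state equations say that $C_i$ is a fixed positive multiple of $S_{i-1}E$, that $D_i$ is a fixed positive multiple of $S_iF$, and that $k_iC_i=l_iD_i$. Since the totals are positive, it follows first that $E,F>0$, and then that every concentration is positive.

The state space is compact, convex and forward invariant, and $Z$ has no zero on its boundary. If $x_*$ is an interior point, the field $(1-t)Z(x)+t(x_*-x)$ therefore has no zero on the boundary for $0\le t\le1$. So $-Z$ has degree $1$.

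For fixed rate constants, the $3n$ steady state equations are independent and define a manifold with coordinates $(S_0,E,F)$. A steady state is degenerate exactly when it is a critical point of the map from this manifold to the three totals. By Sard's theorem, an arbitrarily small change of the totals makes all steady states nondegenerate, and it preserves the linearly stable ones. These have sign $+1$, and by Theorem \ref{thm:WS} at most $n$ states have this sign.
\end{proof}

\subsection{Fast binding}

Let
\[
A(u)=\sum_{i=1}^nA_iu^{i-1},\qquad B(u)=\sum_{i=1}^nB_iu^{i-1},\qquad G(u)=\sum_{i=0}^nG_iu^i
\]
be polynomials with positive coefficients, and let $\eta,\eps>0$. Take $(E_\tot,F_\tot,S_\tot)=(1,2,3)$ and
\[
k_i=1,\quad l_i=\frac{A_i}{B_i},\quad k_i^-=l_i^-=\frac1\eps,\quad
k_i^+=\frac{A_i}{\eps\eta G_{i-1}},\quad l_i^+=\frac{B_i}{\eps G_i}.
\]
As $\eps\to0$ the $T_i$ are slow, and the binding reactions are fast. The equilibria of the binding reactions can be written in terms of positive variables $y_0,\dots,y_n,z,F$:
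\begin{equation}\label{eq:activities}
S_i=G_iy_i,\qquad E=\eta z,\qquad C_i=A_iy_{i-1}z,\qquad D_i=B_iy_iF .
\end{equation}
Let $\Gamma$ be the stoichiometric matrix of the $2n$ binding reactions, and $c$ the vector of all concentrations. The fast Jacobian at such an equilibrium is $-\mathrm{diag}(C,D)\,\Gamma^T\mathrm{diag}(c)^{-1}\Gamma$. Its eigenvalues are negative, because $\Gamma$ has independent columns. The singular limit is thus
\begin{equation}\label{eq:reduced}
\dot T_i=J_i-J_{i+1},\qquad J_i=A_i(y_{i-1}z-y_iF),
\end{equation}
on the $n$-dimensional manifold cut out by the three totals.

Write $\psi=(\psi_0,\dots,\psi_n,\psi_E,\psi_F)$ for a variation of the logarithms of $(y_0,\dots,y_n,z,F)$. The derivative of $(T_0,\dots,T_n,E+\sum C_i,F+\sum D_i)$ with respect to these logarithms is the symmetric matrix of the quadratic form
\[
H(\psi)=\sum_{i=0}^nS_i\psi_i^2+E\psi_E^2+F\psi_F^2+\sum_{i=1}^nC_i(\psi_{i-1}+\psi_E)^2+\sum_{i=1}^nD_i(\psi_i+\psi_F)^2 .
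\]
Since $n\ge2$, this form is positive definite even if $\eta=0$ and $G_0=0$. Hence \eqref{eq:reduced} is locally a smooth equation for the $T_i$, and it depends smoothly on $\eta$ and the coefficients up to and including these boundary values.

\begin{lem}\label{lem:roots}
Let $\eta=0$ and $P=2A-B$, and suppose that $P(u)>0$ for $u>0$. Then the steady states of \eqref{eq:reduced} correspond to the positive roots of $GA-uP^2$. Simple roots give nondegenerate steady states.
\end{lem}

\begin{proof}
At a steady state every $J_i$ vanishes, so $y_i=y_0u^i$ with $u=z/F$. The conservation laws for the enzymes become $y_0zA(u)=1$ and $F+y_0zB(u)=2$. Thus $F=P/A$ and $y_0=1/(uP)$. Given these two laws, the third says that $\sum_iS_i=F$, which is
\[
0=y_0G-F=\frac{GA-uP^2}{uPA}.
\]
Each elimination solved an equation with nonzero derivative in the eliminated variable. So the whole system is nondegenerate exactly when this last equation is.
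\end{proof}

\subsection{Prescribing the steady states}

\begin{proof}[Proof of Theorem \ref{thm:steady}]
For small $s>0$ let
\[
P(u)=\prod_{j=1}^{n-1}(u+j),\qquad Q(u)=uP(u)^2+s\prod_{k=1}^{2n-1}(k-u).
\]
The polynomial $Q$ has degree $2n-1$ and leading coefficient $1-s$. It is positive at $0,-1,\dots,-(n-1)$ and negative at $-\frac12,-\frac32,\dots,-(n-\frac12)$. So it has one root between each two consecutive points of these lists, and no others. Let $A$ be the monic polynomial whose roots are those in the intervals $(-j,-j+\frac12)$ for $1\le j\le n-1$. Put $G=Q/A$ and $B=2A-P$.

The polynomials $A$ and $G$ have only negative roots, so they have positive coefficients. As $s\to0$ we have
\[
A\to P,\qquad B\to P,\qquad G\to uP,
\]
so $B$ also has positive coefficients for small $s$. By Lemma \ref{lem:roots}, equation \eqref{eq:reduced} with $\eta=0$ has nondegenerate steady states at $u=1,2,\dots,2n-1$.

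To study their stability, look at the limit $s=0$, where every $u>0$ gives a steady state. There $l_i=1$, $S_0=0$ and $D_i=S_iF$. The conservation laws give $\sum S_i=F$ and then $F+F^2=2$. So $F=1$ at every point of the state space, and
\[
\sum_iJ_i=\sum_iC_i-\sum_iD_i=0
\]
identically. Linearize at a steady state, where $C_i=D_i$. The variation of $J_i$ is $C_i\chi_i$, where $\chi_i=\psi_{i-1}+\psi_E-\psi_i-\psi_F$, and therefore $\sum_iC_i\chi_i=0$. Along the linearized flow,
\[
\frac12\frac{d}{dt}H(\psi)=\sum_{i=1}^nC_i\chi_i(\psi_i-\psi_{i-1})
=(\psi_E-\psi_F)\sum_{i=1}^nC_i\chi_i-\sum_{i=1}^nC_i\chi_i^2=-\sum_{i=1}^nC_i\chi_i^2 .
\]
If $\chi=0$ then $\psi$ lies in the kernel of the linearization. So every nonzero eigenvalue has negative real part. The eigenvalue zero is semisimple, since solutions are bounded. A vector in the kernel has $\chi=0$ and $\psi_F=0$, so that $\psi_i=\psi_0+i\psi_E$, and conservation of the kinase then determines $\psi_0$ from $\psi_E$. The kernel thus has dimension at most one, and at least $n-1$ of the $n$ eigenvalues have negative real part.

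By continuity, the last statement also holds at our $2n-1$ steady states for small $s>0$. An eigenvalue with non-negative real part must then be real, and it is nonzero by nondegeneracy. So each of these states is hyperbolic with at most one unstable eigenvalue. By Lemma \ref{lem:persist} this remains true for small $\eta>0$, then for the full $n$-site system with small $\eps>0$, and then for all nearby parameters.

By Theorem \ref{thm:WS} there are no other steady states. By Lemma \ref{lem:degree} exactly $n$ of them have $\det(-DZ)>0$. These have an even number of unstable eigenvalues, hence none. The final claim of the theorem is part of Lemma \ref{lem:degree}.
\end{proof}

\section{Universality}\label{sec:univ}

We now prove Theorem \ref{thm:univ}. The cascade \eqref{eq:cascade} has three apparent limitations. Its sites communicate through essentially one signal, the ratio $\hE/\hF$. This signal depends on the state only through linear functions. Finally, the sites lie along a single line. We overcome these limitations in turn. Fix $M$ and $\NN$ throughout.

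\subsection{Feedback through a single signal}

We write $Xh$ for the derivative of a function $h$ along a vector field $X$. We need the following result, \cite[Theorem 3]{Takens}.

\begin{thm}[\textbf{Takens}]
Let $M$ be compact of dimension $m$. For a generic pair consisting of a smooth vector field $X$ and a smooth function $h_0$, the map $(h_0,Xh_0,\dots,X^{2m}h_0)\colon M\to\R^{2m+1}$ is an embedding.
\end{thm}

\begin{lem}\label{lem:feedback}
There are positive numbers $\lambda_1,\dots,\lambda_d$ and a polynomial $U$ on $\R^d$ such that the system
\begin{equation}\label{eq:feedback}
\dot y_k=-\lambda_ky_k+U(y),\qquad 1\le k\le d,
\end{equation}
realizes $\NN$, on a manifold $N$ whose rates satisfy $2\sigma<\omega<\lambda$, where $\lambda=\min_k\lambda_k$.
\end{lem}

\begin{proof}
Choose a smooth $X\in\NN$ and a function $h_0$ as in Takens' theorem, and let $d=2m+1$. Choose $\sigma_0\ge0$ so that the derivative of the time-$t$ map of $X$ is $O(e^{\sigma_0|t|})$, and put $\lambda_k=2\sigma_0+k$. Define
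\[
h=\prod_{l=1}^d(X+\lambda_l)\,h_0,\qquad Y_k=\prod_{l\ne k}(X+\lambda_l)\,h_0 .
\]
The polynomials $\prod_{l\ne k}(s+\lambda_l)$ form a basis of the polynomials of degree less than $d$. So $Y\colon M\to\R^d$ is an embedding. It satisfies $XY_k=-\lambda_kY_k+h$.

Let $\pi$ be the nearest-point projection from a tubular neighborhood onto $Y(M)$, and at first take $U=h\circ Y^{-1}\circ\pi$. Let $Z$ be the vector field \eqref{eq:feedback}. Then $Y(M)$ is invariant and $Y$ pulls $Z$ back to $X$. Put $r=y-\pi(y)$ and $\Lambda=\mathrm{diag}(\lambda_k)$. Since $U(y)=U(\pi(y))$, we have $Z(y)=Z(\pi(y))-\Lambda r$. The vector $r$ is the gradient of $\frac12|r|^2$, and it is orthogonal to the tangent vector $Z(\pi(y))$. Hence
\[
\frac12\frac d{dt}|r|^2=-r\cdot\Lambda r\le-\lambda|r|^2 .
\]
So $Y(M)$ is normally attracting with rates $\sigma_0$ and $\lambda=2\sigma_0+1$. Now approximate $U$ near $Y(M)$ by polynomials, together with its derivatives, and apply Lemma \ref{lem:persist}. Decrease $\omega$ slightly if necessary.
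\end{proof}

\subsection{Linear readouts}

Next we replace the polynomial $U$ by an affine function of more variables. To do so we cut the feedback loop and regard $\theta=U(y)$ as the input of an open system. For $\kappa>0$ and a bounded measurable function $g$ on $\R$, let
\[
(I_\kappa g)(t)=\int_0^\infty e^{-\kappa s}g(t-s)\,ds .
\]
This is the unique bounded solution of $\dot v=-\kappa v+g$. For a bounded input $\theta$ we write $y_k[\theta]=I_{\lambda_k}\theta$.

\begin{defn}
A \define{block} of length $p$ consists of rates $\kappa_1,\dots,\kappa_p\ge\lambda$ and weights $\nu_1,\dots,\nu_p\in\{0,1\}$. At \define{amplitude} $\delta>0$ it gives the open system
\begin{equation}\label{eq:block}
\dot x_j=\kappa_j\big(e^{\delta\nu_j\theta}x_{j-1}-x_j\big),\qquad 1\le j\le p .
\end{equation}
Its \define{expansion} is the open system
\begin{equation}\label{eq:expansion}
\dot v_{j,k}=\kappa_j\Big(\sum_{l=0}^k\frac{(\nu_j\theta)^l}{l!}\,v_{j-1,k-l}-v_{j,k}\Big),\qquad 1\le j,k\le p,
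\end{equation}
where $v_{j,0}=1$ for $j\ge0$ and $v_{0,k}=0$ for $k\ge1$.
\end{defn}

The expansion is what we get by substituting $x_j=\sum_k\delta^kv_{j,k}$ and $x_0=1$ into \eqref{eq:block} and comparing powers of $\delta$. Placing the expansions of finitely many blocks side by side, with a common input, gives an open system
\begin{equation}\label{eq:filter}
\dot v=L(\theta)v+q(\theta).
\end{equation}
The matrix $L(\theta)$ is lower triangular, with constant diagonal entries at most $-\lambda$. So for each bounded input there is a unique solution $v[\theta]$ bounded on $\R$. Since $\omega<\lambda$, the propagator of $L(\theta)$ from time $s$ to time $t\ge s$ is $O(e^{-\omega(t-s)})$, with a constant depending on the input only through $\sup|\theta|$.

We always include the $d$ blocks with $p=1$, $\kappa_1=\lambda_k$ and $\nu_1=1$. For these $v_{1,1}=\lambda_ky_k$, so we may regard $y$ as part of $v$.

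\begin{lem}\label{lem:readout}
There are a finite family of blocks and an affine function $w$ such that, for every bounded input $\theta$ and at all times,
\begin{equation}\label{eq:readout}
w(v[\theta])=U(y[\theta]).
\end{equation}
\end{lem}

\begin{proof}
For a nonzero multi-index $\mu$, the product rule gives
\[
y^\mu=I_\kappa\Big(\theta\sum_k\mu_k\,y^\mu/y_k\Big),\qquad \kappa=\sum_k\mu_k\lambda_k\ge\lambda,
\]
where $y^\mu/y_k$ denotes the monomial with one factor $y_k$ removed. By induction on the degree, $U(y[\theta])$ is a fixed linear combination of $1$ and of iterated integrals
\begin{equation}\label{eq:word}
I_{\kappa_p}\big(\theta\,I_{\kappa_{p-1}}(\theta\cdots I_{\kappa_1}\theta)\big),\qquad \kappa_j\ge\lambda .
\end{equation}
For the block with rates $\kappa_j$ and weights $\nu_j$, solving \eqref{eq:expansion} gives
\[
v^\nu_{p,p}[\theta]=\sum_{l_1+\dots+l_p=p}\ \Big(\prod_{j=1}^p\frac{\kappa_j\nu_j^{\,l_j}}{l_j!}\Big)\,
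I_{\kappa_p}\big(\theta^{l_p}I_{\kappa_{p-1}}(\theta^{l_{p-1}}\cdots I_{\kappa_1}\theta^{l_1})\big),
\]
with $0^0=1$. Multiply by $(-1)^{p-\sum_j\nu_j}$ and sum over $\nu\in\{0,1\}^p$. Every term with some $l_j=0$ cancels, so only $l_1=\dots=l_p=1$ remains. The result is $\kappa_1\cdots\kappa_p$ times \eqref{eq:word}.
\end{proof}

Identity \eqref{eq:readout} holds for all inputs, and not only for those that occur on $N$. This is what lets us close the loop again without losing stability.

\begin{lem}\label{lem:closed}
The system \eqref{eq:filter} with $\theta=w(v)$ realizes $\NN$.
\end{lem}

\begin{proof}
Let $\varphi_t$ be the flow of \eqref{eq:feedback}. For $y\in N$ put
\[
\theta_y(t)=U(\varphi_t(y)),\qquad V(y)=v[\theta_y](0).
\]
By uniqueness of bounded solutions, $y[\theta_y](t)=\varphi_t(y)$ and $v[\theta_y](t)=V(\varphi_t(y))$. Then \eqref{eq:readout} gives $w\circ V=U$ on $N$. So $V(\varphi_t(y))$ solves the closed system.

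Each component of $V$ has the form $\int_0^\infty e^{-\kappa s}g(\varphi_{-s}(y))\,ds$, where $\kappa\ge\lambda$ and $g$ is a polynomial in $U$ and the earlier components. By the chain rule, the $C^2$ norm of $\varphi_{-s}|_N$ is $O(e^{2\sigma's})$ for every $\sigma'>\sigma$. Since $\lambda>2\sigma$, induction shows that $V$ is $C^2$. It is an embedding, because its $y$-part is the identity. Thus $V(N)$ is an invariant manifold whose flow is conjugate to the flow on $N$.

It remains to estimate the normal rate. Fix $\omega'$ with $2\sigma<\omega'<\omega$. Let $\xi(t)$, for $t\ge0$, solve the variational equation of the closed system along $v(t)=V(\varphi_t(y))$, with $|\xi(0)|\le1$. All constants below are independent of $y$ and $\xi(0)$. With $\theta=\theta_y$ we have
\begin{equation}\label{eq:variation}
\dot\xi=L(\theta)\xi+\vartheta\,\big(L'(\theta)v+q'(\theta)\big),\qquad \vartheta=Dw\cdot\xi ,
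\end{equation}
and the vector in parentheses is bounded.

Write $\xi=\xi^0+\xi^1$, where $\dot\xi^0=L(\theta)\xi^0$ and $\xi^0(0)=\xi(0)$. Then $\xi^0=O(e^{-\omega t})$. On any interval $[0,t_1]$, the remainder $\xi^1$ is the derivative at $s=0$ of $v[\theta+s\vartheta1_{[0,t_1]}]$. Differentiating \eqref{eq:readout} in $s$ gives $Dw\cdot\xi^1=DU\cdot\xi^1_y$, where the subscript denotes the $y$-part. Therefore
\begin{equation}\label{eq:key}
\vartheta=DU\cdot\xi_y+O(e^{-\omega t}).
\end{equation}

The $y$-part of \eqref{eq:variation} is $\dot\xi_y=-\Lambda\xi_y+\vartheta\mathbf 1$. By \eqref{eq:key}, this is the variational equation of \eqref{eq:feedback} with a forcing term $O(e^{-\omega t})$. Because $\omega>\sigma$, the bundle $TN$ has a continuous invariant complement, contracted at rate $\omega$. Use variation of constants, integrating the complementary part forward from $t=0$ and the tangential part backward from $t=\infty$. This gives a solution $\tau(t)$ of the unforced variational equation, tangent to $N$, with
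\[
\tau(0)=O(1),\qquad \xi_y-\tau=O(e^{-\omega't}).
\]

Now $\zeta=\xi-DV\cdot\tau$ also solves the variational equation of the closed system. Using $w\circ V=U$ and \eqref{eq:key}, we find
\[
Dw\cdot\zeta=\vartheta-DU\cdot\tau=O(e^{-\omega't}).
\]
So $\dot\zeta=L(\theta)\zeta+O(e^{-\omega't})$, and hence $\zeta=O(e^{-\omega't})$. Since $\xi$ and $\zeta$ differ by a vector tangent to $V(N)$, this manifold is normally attracting with rates $\sigma$ and $\omega'$.
\end{proof}

\subsection{From tensoring to composition}

The blocks in \eqref{eq:filter} sit side by side, while phosphorylation cycles are composed end to end. In a composite, each block is disturbed by the output of the one before it. The remedy is to run the earlier blocks at far smaller amplitude, and to read them with correspondingly higher gain.

\begin{lem}\label{lem:series}
There are constants $\kappa_j>0$, $\mu_j\ge0$ and $w_j\in\R$ such that the system
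\begin{equation}\label{eq:chain}
\dot x_j=\kappa_j\big(e^{\mu_j\theta}x_{j-1}-x_j\big)\quad(1\le j\le r),\qquad x_0=1,\qquad \theta=w_0+\sum_{j=1}^rw_jx_j
\end{equation}
realizes $\NN$, on a manifold along which every $x_j$ is positive.
\end{lem}

\begin{proof}
List the pairs $(\beta,k)$, where $\beta$ is one of the blocks of Lemma \ref{lem:readout} and $k$ runs from $1$ to the length of $\beta$. Number them $i=1,\dots,R$ so that $k$ increases within each block. Let $p$ be the largest length of a block, and choose amplitudes
\[
\delta_R=\eps,\qquad \delta_{i-1}=\delta_i^{\,p+1}.
\]
For the $i$th pair $(\beta,k)$, take a copy of \eqref{eq:block} for the block $\beta$ at amplitude $\delta_i$, with variables $x^i_j$. Compose these copies in order. That is, let $x^1_0=1$, and for $i>1$ let $x^i_0$ be the last variable of copy $i-1$. The result has the form of the differential equations in \eqref{eq:chain}.

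Introduce coordinates $v^\beta_{j,k}$ by the equations
\begin{equation}\label{eq:coords}
x^i_j=1+\sum_{l=1}^k\delta_i^{\,l}\,v^\beta_{j,l},\qquad j\ge1,
\end{equation}
one set for each pair. The $i$th set determines $v^\beta_{j,k}$ from $x^i_j$ and coordinates already defined. So this is an invertible affine change of variables.

Let $W^\beta_{j,k}(v,\theta)$ be the right side of \eqref{eq:expansion}. We claim that for the $i$th pair
\begin{equation}\label{eq:claim}
\dot v^\beta_{j,k}=W^\beta_{j,k}+O(\delta_i),
\end{equation}
where the error is estimated with all its derivatives on compact sets of $(v,\theta)$. Substitute \eqref{eq:coords} into \eqref{eq:block} and expand in $\delta_i$. For $i>1$ the incoming variable is $x^i_0=1+O(\delta_{i-1})$, and $\delta_{i-1}\le\delta_i^{\,k+1}$. Thus for every $j$,
\[
\sum_{l=1}^k\delta_i^{\,l}\,\dot v^\beta_{j,l}=\sum_{l=1}^k\delta_i^{\,l}\,W^\beta_{j,l}+O(\delta_i^{\,k+1}).
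\]
For $l<k$ the pair $(\beta,l)$ comes earlier in the list. By induction on $i$, we have $\dot v^\beta_{j,l}-W^\beta_{j,l}=O(\delta_{i-1})=O(\delta_i^{\,k+1})$ for these $l$. Cancelling them and dividing by $\delta_i^{\,k}$ proves \eqref{eq:claim}.

Now set $\theta=w(v)$, which is an affine function of the $x^i_j$. By \eqref{eq:claim}, the system of Lemma \ref{lem:closed} is a regular limit of systems \eqref{eq:chain} as $\eps\to0$. So one of these realizes $\NN$. Solutions in its invariant manifold are bounded on $\R$, so they satisfy $x_j=\kappa_jI_{\kappa_j}(e^{\mu_j\theta}x_{j-1})$. By induction on $j$ they are positive.
\end{proof}

\subsection{Amplification by fast sites}

One obstacle is left. The signal $\hE/\hF$ cannot respond to the state with arbitrarily high gain. However, a run of $m$ sites which equilibrate quickly raises the signal to the $m$th power. This is the step that makes $n$ large.

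\begin{proof}[Proof of Theorem \ref{thm:univ}]
Start from the system \eqref{eq:chain} of Lemma \ref{lem:series}. Write $w_j=w_j^+-w_j^-$ with $w_j^\pm\ge0$. For $\eps>0$ put
\[
\hE=\frac1{1+\eps\sum_{j=1}^rw_j^-x_j},\qquad
\hF=\frac1{1+\eps\sum_{j=1}^rw_j^+x_j},\qquad
\gamma=e^{\eps w_0},\qquad u=\frac{\gamma\hE}{\hF},
\]
and let $m_j=1+\lfloor\mu_j/\eps\rfloor$. As $\eps\to0$ we have $\hF\to1$, $\log u=\eps\theta+O(\eps^2)$ and $\eps m_j\to\mu_j$. So on the positive orthant \eqref{eq:chain} is a regular limit of
\begin{equation}\label{eq:powers}
\dot x_j=\kappa_j\hF\,\big(u^{m_j}x_{j-1}-x_j\big).
\end{equation}
Fix $\eps$ so small that \eqref{eq:powers} realizes $\NN$ on a manifold in this orthant.

Build a cascade \eqref{eq:cascade} with $1+\sum_jm_j$ sites and this value of $\gamma$. The variable $x_j$ becomes a slow site, with rate $\kappa_j$ and coefficients $a=\eps w_j^-$ and $b=\eps w_j^+$. Insert $m_j-1$ fast sites just before it, and put one more fast site at the very end, so that $x_r$ is allowed to appear in $\hE$. Each fast site has rate $1/\eta$ and coefficients $a=b=0$. If $z$ is a fast variable and $z'$ is its predecessor, then
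\[
\eta\dot z=\hF\,(uz'-z).
\]
Since $u$ and $\hF$ depend only on slow variables, the fast Jacobian is triangular with diagonal entries $-\hF<0$. At the fast equilibrium, the predecessor of $x_j$ equals $u^{m_j-1}x_{j-1}$. So \eqref{eq:powers} is the singular limit of these cascades as $\eta\to0$.

By Lemma \ref{lem:persist}, some cascade realizes $\NN$. By Lemma \ref{lem:cascade} so does a Michaelis--Menten system. By Lemma \ref{lem:MM} so does an $n$-site system, for every $n\ge1+\sum_jm_j$. At each stage the invariant manifold converges to a compact set on which all the rescaled concentrations are positive, so positivity is preserved. Finally, realizing $\NN$ is an open condition on the parameters.
\end{proof}

\section{Detailed balance and chemostats}\label{sec:balance}

The catalytic steps of the $n$-site network are irreversible because the model leaves out its fuel. A thermodynamically consistent version is
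\begin{equation}\label{eq:reversible}
S_{i-1}+E+\mathrm{ATP}\rightleftharpoons C_i\rightleftharpoons S_i+E+\mathrm{ADP},\qquad
S_i+F\rightleftharpoons D_i\rightleftharpoons S_{i-1}+F+\mathrm{P}.
\end{equation}
We treat this as an open reaction network whose boundary species ATP, ADP and P are held at fixed concentrations, as in \cite[Chapter 7]{Pollard}.

\begin{cor}
The invariant manifolds of Theorem \ref{thm:univ}, the periodic orbits of Theorem \ref{thm:osc} and the hyperbolic steady states of Theorem \ref{thm:steady} also occur in the network \eqref{eq:reversible}, with rate constants that satisfy detailed balance and suitable constant boundary concentrations.
\end{cor}

\begin{proof}
Keep the rate constants and totals provided by the theorem in question. Give the two new reactions of the $i$th cycle, which form $C_i$ from $S_i+E+\mathrm{ADP}$ and $D_i$ from $S_{i-1}+F+\mathrm P$, the rate constants $k_i^+k_i/k_i^-$ and $l_i^+l_i/l_i^-$. Then every reaction balances its reverse when $C_i=k_i^+/k_i^-$, $D_i=l_i^+/l_i^-$ and all other concentrations are $1$. So the closed network is detailed balanced.

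Now hold ATP at concentration $1$, and ADP and P at concentration $\eps$. The internal species have the same conservation laws as before, and the $n$-site system is the regular limit of their rate equation as $\eps\to0$. Apply Lemma \ref{lem:persist}.
\end{proof}

\section{Conclusions}

A single phosphorylation cycle is as tame as a driven network can be. Composing two cycles allows bistability, and composing three allows oscillation. Composing $n$ cycles allows $n$ stable states, and as $n$ grows it allows every robust kind of finite-dimensional dynamics. None of this needs autocatalysis, reactions designed for the purpose, or a violation of microscopic reversibility. It needs only competition for two shared enzymes and one difference of chemical potential at the boundary.

This also marks a limit of what steady states can tell us. The black-box functor of \cite{BP,Pollard} computes the steady state behavior of a composite from that of its parts, and for this family the answer is governed by a single algebraic equation in one unknown. By Theorem \ref{thm:univ}, the time-dependent behavior of the same composites is as varied as smooth dynamics itself.

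Several questions remain. We have not decided whether the two-site network has periodic orbits which do not come from a Hopf bifurcation. Our proof of universality gives no useful bound on $n$, and we do not know the least $n$ for which chaos occurs. All of our constructions use widely separated rate constants and concentrations, so they say nothing about physiological values. Finally, the driving in Section \ref{sec:balance} is finite but may be large. It would be interesting to know how much free energy per phosphate is needed to sustain a given attractor.

\end{document}
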